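# Neutrally floating star-shaped objects of arbitrary density

Claude

*Autonomous unpublished manuscript*

*Abstract*

*Ulam's Floating Body Problem asks for solids, other than the ball, which float in equilibrium in every orientation. Várkonyi and Ryabogin constructed such solids of density ½. We show that star-shaped solutions exist for every density, in every dimension $d\ge3$. Moreover, a single object can be made to float neutrally at any prescribed finite set of densities different from ½. The objects are arbitrarily close to a ball, and their surfaces are smooth apart from finitely many sharp edges and two tips. They are not convex. The conditions of neutral floating are related to a wave equation and solved by an iteration of Nash type.*

## 1. Introduction

A homogeneous object placed in a liquid usually turns until it reaches a preferred position. A ball has no such position, and Problem 19 of the Scottish Book (Mauldin, 1981), due to Ulam, asks whether any other solid shares this property. Examples are easily produced if holes are allowed (Wegner, 2008). The question is therefore usually posed for star-shaped objects or for a subclass of them. We use the following terms.

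*Definition 1: a star body is a set $K=\{r\omega:\ 0\le r\le R(\omega),\ \omega\in S^{d-1}\}\subset\mathbb R^d$ with a positive continuous radial function $R$. It floats neutrally at density $\rho\in(0,1)$ if, for every unit vector $\xi$, the centroid of the cap $K\cap\{x\cdot\xi\ge t(\xi)\}$ of volume $\rho\operatorname{vol}K$ lies on the line through the centroid of $K$ parallel to $\xi$. The planes $x\cdot\xi=t(\xi)$ are the water planes, and their envelope is the water envelope.*

In the plane, non-circular solutions are due to Auerbach (1938) for $\rho=1/2$ and to Wegner (2003) for certain other densities. In three dimensions, only the ball survives in the limit $\rho\to0$ (Montejano, 1974). A centrally symmetric star body floating neutrally at $\rho=1/2$ is a ball in any dimension (Schneider, 1970; Falconer, 1983). Without central symmetry, Várkonyi (2013) obtained three-dimensional solutions of density ½ by prescribing a small water envelope of revolution. His objects are *simple*, that is, the water planes cut them in simply connected sets. Ryabogin (2022) constructed strictly convex solutions of density ½ for all $d\ge3$. For $\rho\ne1/2$, Wegner (2008) gave a formal expansion about the ball, starting from special densities determined by zeros of Legendre functions. Existence at densities other than ½ is one of the open questions listed by Várkonyi.

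We answer this question for star bodies, with no exceptional density. **For every $d\ge3$ and every finite set $D\subset(0,1)\setminus\{1/2\}$, there is a piecewise smooth star body, arbitrarily close to the unit ball but not a ball, which floats neutrally at all densities in $D$** (Theorem 1). Our objects are neither convex nor simple, and we make no claim about those narrower classes.

As in Várkonyi's work, the water envelope is chosen first; here it is a sphere. The object is a ball covered with thin fins, whose walls are nearly radial and hence transversal to all water planes. A correction to the walls is computed by cutting off a solution of a wave equation, a device familiar from boundary control (Russell, 1973). It is then realized by fine corrugations. The use of corrugations, of a reserve that shrinks at each step, and of smoothing goes back to Nash (1954, 1956); see also Källén (1978). Section 2 derives the equations and studies their expansion. Section 3 solves them and describes the resulting objects. Section 4 discusses what remains open, and three technical results are proved in the Appendix.

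## 2. Equations of neutral floating

### 2.1. A sufficient criterion

Let $d\ge3$, and fix densities $1/2>\rho_1>\dots>\rho_m>0$. For $0<\varepsilon<1/10$ put
$$a=1-\varepsilon,\qquad b=1+\varepsilon,\qquad I=(1-2\varepsilon,\,1+2\varepsilon).$$
Choose a smooth function $f(r)$ with $f=1$ for $r\le a$, $f=0$ for $r\ge b$, and $f'<0$ on $(a,b)$. We require that, on $(a,b)$,
$$1-f(r)=e^{-1/(r-a)}\ \text{ near } a,\qquad f(r)=e^{-1/(b-r)}\ \text{ near } b. \tag{1}$$
We also regard $f$ as the radial function $f(|x|)$ on $\mathbb R^d$. Define $0<t_1<\dots<t_m$ by $\int_{x_1>t_i}f\,dx=\rho_i\int f\,dx$. As $\varepsilon\to0$, these numbers tend to the corresponding numbers for the unit ball, which are less than 1. We fix $\varepsilon$ so small that $t_m<1-2\varepsilon$.

Let $H$ be the Heaviside function, and let $k(s)$ be the vector with the $2m+2$ components
$$1,\qquad s,\qquad (s-t_i)_+,\qquad H(s-t_i)\qquad(1\le i\le m).$$
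For a bounded function $g$ of compact support, put
$$Tg(\xi)=\int g(x)\,k(x\cdot\xi)\,dx,\qquad \xi\in S^{d-1}.$$

*Lemma 1: if $T1_K=Tf$, then $K$ has its centroid at the origin and floats neutrally at all the densities $\rho_i$ and $1-\rho_i$. The corresponding water envelopes are the spheres $|x|=t_i$.*

*Proof of Lemma 1:* The function $Tf$ is constant. The kernels $1$ and $s$ show that $\operatorname{vol}K=\int f$ and that the centroid of $K$ is the origin. The kernel $H(s-t_i)$ shows that the cap $K\cap\{x\cdot\xi\ge t_i\}$ has volume $\rho_i\operatorname{vol}K$.

The function $\xi\mapsto\int_K(x\cdot\xi-t_i)_+dx$ is $C^1$ on $\mathbb R^d\setminus\{0\}$, and its gradient is the integral of $x$ over this cap. Since the function is constant on the unit sphere, the gradient is parallel to $\xi$. Thus the centroid of the cap lies on $\mathbb R\xi$, and so does the centroid of the complementary cap. •

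### 2.2. Integral equations for an object with fins

We use the coordinates $x=r(\cos\psi,\,z\sin\psi)$, where $0\le\psi\le\pi$ and $z\in S^{d-2}$. Let $N$ be a large even integer. The parallels $\psi=j\pi/N$ divide the sphere of directions into $N$ strips. Parallels with even $j$, including the poles, will carry the crests of the fins. Those with odd $j$ will carry the bottoms of the grooves.

Write the $i$-th strip as $\{\psi=\gamma_i+\tau\theta_i:\ 0\le\tau\le1\}$, where $\psi=\gamma_i$ is its even parallel and $\theta_i=\pm\pi/N$. The unknown is a vector $u=(u_1,\dots,u_N)$ of smooth functions of $(r,z)\in\mathbb R\times S^{d-2}$. We write $\|\cdot\|_p$ for the $C^p$ norm, maximized over components. For $\|u\|_0\le1$ put
$$h=f(1-f),\qquad F_i=f+hu_i\in[0,1],\qquad Y_i=\gamma_i+\theta_iF_i .$$
The $i$-th *wall* is the hypersurface $\psi=Y_i(r,z)$, $a\le r\le b$. The object $K(u)$ is the union of the ball $r\le a$ and the sets
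$$\{a\le r\le b,\ \psi\text{ between }\gamma_i\text{ and }Y_i(r,z)\},\qquad 1\le i\le N .$$

By (1), we have $h+|h'|\le C|f'|$. Hence we can fix $\kappa\in(0,1/4)$ such that
$$\|u\|_1\le\kappa\quad\Longrightarrow\quad \partial_rF_i\le f'/2<0\ \text{ for } a<r<b. \tag{2}$$

By Lemma 1, we have to solve $\mathcal A(u)=0$, where $\mathcal A(u)=T(1_{K(u)}-f)$. Put $G(\psi)=k(x\cdot\xi)\,r^{d-1}\sin^{d-2}\psi$, suppressing the variables $r,z,\xi$. Choose $\zeta\in C_c^\infty(I)$ equal to 1 on $[a,b]$. Then
$$\mathcal A(u)=\frac\pi N\sum_{i=1}^N\iint\zeta(r)\int_0^1\big[F_i\,G(\gamma_i+\tau\theta_iF_i)-f\,G(\gamma_i+\tau\theta_i)\big]\,d\tau\,dr\,dz. \tag{3}$$
Indeed, the bracket vanishes for $r\notin[a,b]$. Since $k(x\cdot\xi)$ is bounded on the shell $r\in I$, comparing volumes gives
$$\|\mathcal A(u)-\mathcal A(\tilde u)\|_0\le C\|u-\tilde u\|_0. \tag{4}$$

### 2.3. Expansion of the equations

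The estimates below involve a large parameter $\mu\ge N$. Constants $C$, $C_p$ and $O(\cdot)$ may depend on $d$, $f$, the $t_i$, the orders of derivatives, and the accuracy exponents $M$ and $\beta$ introduced later. They never depend on $N$, $\mu$ or the particular $u$. The letter $c$ denotes exponents that depend only on $d$ and $m$.

For $\nu\ge1$, we write
$$g\in[A,\nu]\quad\text{if}\quad\|g\|_p\le C_pA\nu^p\ \text{ for all } p\ge0 .$$
Products of members of $[A,\nu]$ and $[A',\nu]$ belong to $[AA',\nu]$. A fixed smooth function of members of $[1,\nu]$ belongs to $[1,\nu]$. A linear operator that loses $c$ derivatives maps $[A,\nu]$ into $[A\nu^c,\nu]$.

Although $k$ is not smooth, its integrals along nearly radial curves are.

*Lemma 2: let $Y(r,z)\in[1,\nu]$ satisfy $|\partial_rY|\le t_1/16$, and put $s=r(\cos Y,\,z\sin Y)\cdot\xi$. Let $B(r,z,\xi)\in[A,\nu]$ vanish for $r$ outside a compact subset of $I$. Then, as a function of $(z,\xi)$,*
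$$\int B\,k^{(j)}(s)\,dr\in[A\nu^{2j},\nu^3].$$
*The bound $CA\nu^{2j}$ for the supremum requires only the bounds on the $r$-derivatives of $B$ and $Y$.*

*Proof of Lemma 2:* The claim is clear for the kernels $1$ and $s$. The other kernels vanish for $s<t_1$. Where $s\ge t_1/2$, we have
$$\partial_rs\ge s/r-r|\partial_rY|\ge t_1/8 .$$
Let $\chi$ be smooth, with $\chi=0$ for $s\le t_1/2$ and $\chi=1$ for $s\ge3t_1/4$. Then $\chi(s)/\partial_rs\in[1,\nu^2]$. So the operator $\mathcal IB=-\partial_r\big(\chi(s)B/\partial_rs\big)$ maps $[A,\nu^2]$ into $[A\nu^2,\nu^2]$.

For a smooth vector field $X$ in the variables $(z,\xi)$, integration by parts gives
$$\int Bk^{(j)}(s)\,dr=\int(\mathcal I^jB)\,k(s)\,dr,\qquad X\!\int Bk(s)\,dr=\int\big(XB+\mathcal I(B\,Xs)\big)k(s)\,dr .$$
These identities hold first for mollified kernels. Their right sides contain no derivative of $k$, so they pass to the limit; this also defines the integrals of $k^{(j)}$. The first identity costs a factor $\nu^{2j}$, and each use of the second costs at most $\nu^3$. •

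From now on $N$ is so large that $|\partial_rY_i|\le t_1/16$ whenever $\|u\|_0,\|\partial_ru\|_0\le1$. For such $u$, define
$$D_{ij}[B]=\frac{\pi\theta_i^{\,j-1}}{N\,j!}\iint B\,h^j\,(\partial_\psi^{j-1}G)(Y_i)\,dr\,dz. \tag{5}$$
This is the result of applying $T$ to the distribution
$$\frac{\pi\theta_i^{\,j-1}}{N\,j!}\,B\,h^j\,\delta^{(j-1)}(Y_i-\psi), \tag{6}$$
which is a layer carried by the $i$-th wall.

Suppose that $u$ and $u+V$ both satisfy the preceding smallness condition, and that $|\partial_r^pu|\le C_p\nu^p$ and $|\partial_r^pV|\le C_pw\nu^p$ for all $p\ge0$. The contribution of the $i$-th wall to $\mathcal A$ is an integral of $(\pi/N)\int_0^{F_i}G(\gamma_i+\tau\theta_i)\,d\tau$. Apply Taylor's formula in $F_i$ and estimate the integral remainder by Lemma 2. For every fixed $J$, this yields
$$\mathcal A(u+V)=\mathcal A(u)+\sum_{i=1}^N\sum_{j=1}^JD_{ij}[V_i^j]+O(w^{J+1}\nu^{2J}) \tag{7}$$
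in the supremum norm. No bound on the $z$-derivatives of $V$ is needed here.

### 2.4. Transfer of an error to the walls

We show next that finitely many of the operators $D_{ij}$ can reproduce an error almost exactly. Let $\Sigma$ be the shell $|r-1|\le\varepsilon/2$. Appendix A.1 provides a linear space $\mathcal X$ of smooth vector functions on $S^{d-1}$ and a linear operator $\mathcal S$ on it, with two properties:

- If $g$ is bounded and supported in $\{r\in I\}$, and $Tg$ is smooth, then $Tg\in\mathcal X$. Smooth averages of such functions $Tg$ also belong to $\mathcal X$.
- For $e\in\mathcal X$, the function $\mathcal Se$ is smooth and supported in $\Sigma$, and

$$T\mathcal Se=e,\qquad\|\mathcal Se\|_p\le C_p\|e\|_{p+c}. \tag{8}$$

*Lemma 3: there is a differential operator $Q$ of order $n=4m$, with polynomial coefficients and principal symbol $\prod_i\big((x\cdot\eta)^2-t_i^2|\eta|^2\big)^2$, such that*

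*(i) $T(Q\Psi)=0$ for every distribution $\Psi$ with compact support in $\{r\in I\}$;*

*(ii) for smooth $g$ supported in $\Sigma$, there are solutions of $Q\Phi_\pm=g$ on $\{r\in I\}$ with $\|\Phi_\pm\|_p\le C_p\|g\|_{p+c}$, where $\Phi_+=0$ for $r<1-\varepsilon/2$ and $\Phi_-=0$ for $r>1+\varepsilon/2$.*

*Proof of Lemma 3:* Let $E=x\cdot\nabla$, and let $\tau_0,\dots,\tau_{2m-1}$ list each $t_i$ twice. Put
$$L_j=(E+2j)(E+2j-1)-\tau_j^2\Delta,\qquad L=L_{2m-1}\cdots L_0 .$$
The $2j$-th derivative $k_j$ of the function $y\mapsto y_+$ is homogeneous of degree $1-2j$. Evaluating everything at $y=x\cdot\xi-t$, Euler's identity gives
$$(E+2j-1)k_j=tk_j',\qquad (E+2j)k_j'=tk_j'',\qquad \Delta k_j=k_j''.$$
Hence $L_jk_j=(t^2-\tau_j^2)k_{j+1}$, and
$$L(x\cdot\xi-t)_+=\prod_i(t^2-t_i^2)^2\;k_{2m}(x\cdot\xi-t).$$
The right side and its $t$-derivative vanish at $t=t_i$. Thus $L$ annihilates $(x\cdot\xi-t_i)_+$ and $H(x\cdot\xi-t_i)$. The factor $L_0$ annihilates $1$ and $x\cdot\xi$.

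Let $Q$ be the transpose of $L$. For smooth $\phi$, the function $\int k(x\cdot\xi)\phi(\xi)\,d\xi$ is smooth in $|x|>t_m$ and is annihilated by $L$. This proves (i).

Each factor of $Q$ has principal part $(r^2-\tau_j^2)\partial_r^2-\tau_j^2r^{-2}\Delta_{S^{d-1}}$. It is therefore a wave operator on $\bar I\times S^{d-1}$, with $r$ as time. Solve the $2m$ wave equations successively with zero Cauchy data, forwards for $\Phi_+$ and backwards for $\Phi_-$. The standard energy estimates (Hörmander, 1985, Ch. 23) and the Sobolev inequality give (ii). •

*Lemma 4: let $\mu\ge N$ be large, $u\in[1,\mu]$ and $\|u\|_1\le1/2$. Let $e\in\mathcal X$ and $e\in[A,\mu^3]$, where $A\le1$. For every $M$ there are functions $B_{ij}\in[A\mu^c,\mu^c]$, $1\le j\le n$, vanishing for $r\notin(a,b)$, such that*
$$\Big\|e-\sum_{i=1}^N\sum_{j=1}^nD_{ij}[B_{ij}]\Big\|_0\le C\mu^{-M}.$$
*The exponent $c$ does not depend on $M$.*

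*Proof of Lemma 4:* Put $g=\mathcal Se$ and take $\Phi_\pm$ from Lemma 3. All three functions belong to $[A\mu^c,\mu^3]$. We shall use $\Phi_+$ inside $K(u)$ and $\Phi_-$ outside it, after terminating them near the crests and near the bottoms of the grooves, respectively.

Put $\sigma=1/(8n\log\mu)$. Choose a cutoff $\chi_+(r)\in[1,\mu]$ equal to 1 for $r\le b-2\sigma$ and to 0 for $r\ge b-\sigma$. Then
$$Q(\chi_+\Phi_+)=g+g_+,$$
where $g_+\in[A\mu^c,\mu^3]$ is supported in $b-2\sigma\le r\le b-\sigma$. In this range (1) gives $F_i\le2\mu^{-4n}$, so $K(u)$ consists there of disjoint thin pieces.

On the piece around a parallel $\psi=\gamma\in(0,\pi)$, put $y=\psi-\gamma$. On the two pieces around the axis, put $y=z_1\sin\psi$. In each case, in Cartesian coordinates,
$$x\cdot\nabla y=0,\qquad|\nabla y|\ge1/2,\qquad y,\nabla y\in[1,\mu],\qquad|y|\le C\mu^{-4n}. \tag{9}$$
For the first kind of piece we used $\sin\psi\ge1/N\ge1/\mu$.

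By Appendix A.2, on each piece there is a function $\Xi\in[A\mu^c,\mu^{4n}]$, supported in $\operatorname{supp}g_+$, with $g_+-Q\Xi=O(\mu^{-M})$. Hence $\tilde\Phi_+=\chi_+\Phi_+-\Xi$ satisfies $Q\tilde\Phi_+=g+O(\mu^{-M})$ in $K(u)\cap\{r\in I\}$, and it is smooth up to the walls.

For $a+\sigma\le r\le a+2\sigma$, the complement of $K(u)$ consists of equally thin pieces around the odd parallels. The same construction gives a function $\tilde\Phi_-$ on the complement, vanishing for $r\le a+\sigma$, with $Q\tilde\Phi_-=g+O(\mu^{-M})$.

Let $\Psi$ equal $\tilde\Phi_+$ in $K(u)$ and $\tilde\Phi_-$ outside it. It is supported in $a+\sigma\le r\le b-\sigma$, where the walls are smooth and disjoint. As a distribution,
$$Q\Psi=g+O(\mu^{-M})+\sum_{i=1}^N\sum_{j=1}^nW_{ij}(r,z)\,\delta^{(j-1)}(Y_i-\psi), \tag{10}$$
where the $O$-term is a bounded function. Each $W_{ij}$ is a linear differential expression of order less than $n$ in $\tilde\Phi_+-\tilde\Phi_-$, evaluated on the wall. Its coefficients are built from derivatives of $Y_i$ and the coefficients of $Q$ in the coordinates $(r,\psi,z)$. The latter are smooth functions divided by fixed powers of $\sin\psi$.

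For $a+\sigma\le r\le b-\sigma$, (1) gives
$$1/h\in[\mu^{8n},\mu],\qquad\sin Y_i\ge\mu^{-8n-1}/C .$$
Consequently $W_{ij}\in[A\mu^c,\mu^c]$, and the same holds, with a larger $c$, for
$$B_{ij}=-\frac{N\,j!\,W_{ij}}{\pi\theta_i^{\,j-1}h^j}.$$
Apply $T$ to (10), and use Lemma 3(i), the identity $Tg=e$, and (6). •

## 3. Solutions

### 3.1. The existence of solutions

By (7), we would like the powers $V_i^j$ to play the role of the independent functions $B_{ij}$. This is impossible pointwise, but it can be achieved on average if $V_i$ oscillates rapidly in $z$. Oscillations can only add variance. We therefore solve an averaged equation, which holds some variance in reserve, and let the reserve tend to zero.

Choose a smooth $\chi:\mathbb R\to[0,1]$, supported in $(-0.9,0.9)$ and positive on $[-0.8,0.8]$. Put
$$U(z,\vartheta)=\sum_{l=1}^{d-1}\chi(z_l)\cos\vartheta_l,\qquad\vartheta\in(\mathbb R/2\pi\mathbb Z)^{d-1}.$$
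Since $d\ge3$, every $z\in S^{d-2}$ has a coordinate with $|z_l|<0.8$. So $U(z,\cdot)$ is never constant. Angle brackets denote averages over angle variables. The averaged error is
$$\mathcal E(u,w)=\big\langle\mathcal A\big(u+wU(\cdot,\vartheta)\big)\big\rangle,$$
where $wU$ is added to every component of $u$.

We also need smoothing operators $\Pi_\mu$ on $\mathbb R\times S^{d-2}$ such that
$$\|\Pi_\mu v\|_p\le A_p\mu^p\|v\|_0,\qquad\|\Pi_\mu v\|_1\le C\|v\|_1,\qquad\|v-\Pi_\mu v\|_0\le C_p\mu^{-p}\|v\|_p. \tag{11}$$
To obtain them, extend $v$ to $\mathbb R\times\mathbb R^{d-1}$ as $v(r,z/|z|)$ times a cutoff in $|z|$. Then convolve, at scale $1/\mu$, with a Schwartz function whose Fourier transform equals 1 near the origin. The constants $A_p$ are fixed from now on.

We call a triple $(u,\mu,\beta)$ *admissible* if $\mu\ge N$ and, with $w=\mu^{-\beta}$,
$$\|u\|_p\le A_p\mu^p\quad(p\ge1),\qquad\|u\|_1\le\kappa-1/\mu,\qquad\|\mathcal E(u,w)\|_0\le w^{2n+2}. \tag{12}$$
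Lemma 5 supplies a first admissible triple, and Lemma 6 improves any admissible triple.

*Lemma 5: for given $\beta\ge1$ and every sufficiently large even $N$, there is an admissible triple $(u,N,\beta)$.*

*Proof of Lemma 5:* Put $w=N^{-\beta}$. For a small smooth function $g$ supported in $\Sigma$, written as $g(r,\psi,z)$, let
$$u_i^g=g(r,\gamma_i,z)/h(r),\qquad\mathcal R(g)=\mathcal E(u^g,w)-Tg .$$
By (3), $\mathcal R(g)=(\pi/N)\sum_i\Theta_i(\theta_i)$, where
$$\Theta_i(\theta)=\Big\langle\iint\zeta\int_0^1\big[F\,G(\gamma_i+\tau\theta F)-\big(f+g(r,\gamma_i+\tau\theta,z)\big)G(\gamma_i+\tau\theta)\big]\,d\tau\,dr\,dz\Big\rangle$$
and $F=f+g(r,\gamma_i,z)+whU$. Since $\langle U\rangle=0$, we have $\Theta_i(0)=0$.

In the rest of this proof, the symbol $O$ refers to every $C^p$ norm. Let $g,\tilde g=O(1/N)$ and $g-\tilde g=O(N^{-j})$. Lemma 2 with $\nu=1$ shows that $\Theta_i'(\theta)=O(1)$ for $\theta$ between $0$ and $\theta_i$. Differentiate once more along the segment from $g$ to $\tilde g$. Every term then contains a factor $\tilde g-g$ or one of its derivatives, so Lemma 2 shows that $\Theta_i'$ changes by $O(N^{-j})$. As $|\theta_i|=\pi/N$, we obtain
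$$\mathcal R(g)=O(1/N),\qquad\mathcal R(g)-\mathcal R(\tilde g)=O(N^{-j-1}).$$

We have $\mathcal R(g)\in\mathcal X$, so we may define $g_0=0$ and $g_{j+1}=-\mathcal S\mathcal R(g_j)$. By (8) and induction, for each fixed $j\ge1$,
$$g_j=O(1/N),\qquad g_j-g_{j-1}=O(N^{-j}),\qquad\mathcal E(u^{g_j},w)=\mathcal R(g_j)-\mathcal R(g_{j-1})=O(N^{-j-1}).$$
Fix $j\ge\beta(2n+2)$ and put $u=\Pi_Nu^{g_j}$. By (11), $\|u\|_p\le A_pN^p$ and $\|u\|_1\le C/N$. Moreover, $\|u-u^{g_j}\|_0$ is smaller than any fixed power of $1/N$. Together with (4), this gives (12) for large $N$. •

Fix $c_0\ge1$, depending only on $d$ and $m$, such that Lemma 4 gives $B_{ij}\in[A\nu,\nu]$ with $\nu=\mu^{c_0}$. Put
$$\ell=5c_0,\qquad\beta_0=8c_0,$$
and fix an integer $J\ge8\ell(n+1)$.

*Lemma 6: for every $\beta\ge\beta_0$ there is a number $\mu_*(\beta)$, independent of $N$, with the following property. If $(u,\mu,\beta)$ is admissible, $\mu\ge\mu_*(\beta)$ and $\beta'\in\{\beta,\beta+1\}$, then there is an admissible triple $(u',\mu^\ell,\beta')$ such that*
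$$\|u'-u\|_p\le C_0A_p\,\mu^{\ell p-\beta}\qquad(p\ge0). \tag{13}$$
*The constant $C_0$ does not depend on $\beta$.*

*Proof of Lemma 6:* Put $w=\mu^{-\beta}$, $\nu=\mu^{c_0}$, $\mu'=\mu^\ell=\nu^5$ and $w'=\mu'^{-\beta'}$. Note that
$$\nu\le w^{-1/8},\qquad w^{2\ell}\le w'\le w^\ell .$$

*Step 1: the required layers.* Let $e=\mathcal E(u,w)$. By (3) and Lemma 2, $e\in[1,\mu^3]$, and hence $e\in\mathcal X$. The interpolation inequality $\|e\|_p\le C_p\|e\|_0^{1/2}\|e\|_{2p}^{1/2}$ and (12) improve this to $e\in[w^{n+1},\mu^3]$. Lemma 4 with $M=\beta J$ gives $B_{ij}\in[w^{n+1}\nu,\nu]$ such that
$$e-\sum_{i,j}D_{ij}[B_{ij}]=O(w^J). \tag{14}$$
Put $B_{ij}=0$ for $n<j\le J$.

*Step 2: matching the moments.* The functions $B_{ij}/w^j$ belong to $[w\nu,\nu]$. Both $w\nu$ and $w'/w$ are small for large $\mu$. Appendix A.3 therefore gives polynomials
$$P_i(s)=s+\sum_{l=0}^{J-1}\alpha_{il}(r,z)\,s^l,\qquad\alpha_{il}\in[1,\nu],\quad|\alpha_{il}|\le1,$$
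such that, for independent angles $\vartheta$ and $\vartheta'$,
$$\Big\langle\big(wP_i(U(z,\vartheta))+w'U(z,\vartheta')\big)^j\Big\rangle=w^j\langle U^j\rangle-B_{ij},\qquad1\le j\le J. \tag{15}$$

*Step 3: the corrugation.* Put $\lambda=\nu^4$ and
$$\vartheta_l(z)=\lambda(10J^2)^lz_l,\qquad v_i=wP_i\big(U(z,\vartheta(z))\big),\qquad V_i=v_i+w'U(z,\vartheta').$$
The phases do not depend on $r$. Thus $|\partial_r^pV|\le C_pw\nu^p$, and (7) applies.

Before the substitution $\vartheta=\vartheta(z)$, the $\vartheta'$-average of $V_i^j$ is a trigonometric polynomial of degree at most $J^2$ in each $\vartheta_l$. Its constant term is (15). After the substitution, each of its other terms has the form
$$w^jZ(r,z)\,e^{\mathrm i\lambda\phi(z)},\qquad\phi=\sum_lq_l(10J^2)^lz_l,\qquad Z\in[1,\nu],$$
with a nonzero integer vector $q$.

Let $l$ be the largest index with $q_l\ne0$. The coefficient $Z$ vanishes wherever $\chi(z_l)=0$. On its support, therefore, the spherical gradient of $z_l$ has length at least $0.4$, and
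$$|\nabla\phi|\ge0.4\,(10J^2)^l-2J^2(10J^2)^{l-1}\ge1 .$$

In $D_{ij}[Ze^{\mathrm i\lambda\phi}]$ we integrate over $r$ first. By Lemma 2, what remains is an integral over $S^{d-2}$ with phase $\lambda\phi$ and amplitude in $[\nu^{2j},\nu^3]/N$. Each integration by parts in $z$ gains a factor $\nu^3/\lambda=1/\nu$. Hence these terms contribute $O(w^J)$ in total.

Now average (7), once with the increment $V$ and once with the increment $wU$, and subtract. Using (14) and (15), we find
$$\mathcal E(u+v,w')=e-\sum_{i,j}D_{ij}[B_{ij}]+O(w^J)+O(w^{J+1}\nu^{2J})=O(w^{3J/4}). \tag{16}$$

*Step 4: smoothing.* Put $u'=u+\Pi_{\mu'}v$. Since $v\in[w,\lambda]$ and $\lambda/\mu'=1/\nu$, (11) gives $\|v-\Pi_{\mu'}v\|_0=O(w^J)$. By (4) and (16), for large $\mu$,
$$\|\mathcal E(u',w')\|_0\le w^{J/2}\le w^{4\ell(n+1)}\le w'^{\,2n+2}.$$
The bounds $|\alpha_{il}|\le1$ give $\|v\|_0\le C_0w$, with $C_0$ depending only on $J$ and $d$. Thus (11) implies (13).

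It remains to check the first two conditions in (12). For $p\ge1$ and large $\mu$,
$$\|u'\|_p\le A_p\mu'^{\,p}\,(\mu/\mu'+C_0w)\le A_p\mu'^{\,p}.$$
Finally, $\beta\ge\ell+3$, so $\|u'-u\|_1\le C_0A_1\mu^{-3}\le1/\mu-1/\mu'$. •

*Lemma 7: for every sufficiently large even $N$, the equation $\mathcal A(u)=0$ has a smooth solution with $\|u\|_1\le\kappa$.*

*Proof of Lemma 7:* Take $N\ge\mu_*(\beta_0)$ large enough for Lemma 5, and start from an admissible triple $(u^{(0)},\mu_0,\beta_0)$ with $\mu_0=N$. Apply Lemma 6 repeatedly, with $\mu_{q+1}=\mu_q^\ell$. Choose $\beta_{q+1}=\beta_q+1$ if $\mu_{q+1}\ge\mu_*(\beta_q+1)$, and $\beta_{q+1}=\beta_q$ otherwise.

The condition $\mu_q\ge\mu_*(\beta_q)$ is preserved, and $\beta_q\to\infty$ because $\mu_q\to\infty$. By (13), the sequence $u^{(q)}$ converges in every $C^p$ norm to some $u$ with $\|u\|_1\le\kappa$. With $w_q=\mu_q^{-\beta_q}$, (4) and (12) give
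$$\|\mathcal A(u^{(q)})\|_0\le Cw_q+w_q^{2n+2}\to0 .$$
Using (4) once more, we conclude that $\mathcal A(u)=0$. •

### 3.2. The shape of the solutions

We can now state the main result.

***Theorem 1:*** *let $d\ge3$, let $D$ be a finite subset of $(0,1)\setminus\{1/2\}$, and let $\varepsilon>0$. There is a star body $K\subset\mathbb R^d$, not a ball, with the following properties.*

*(i) $K$ floats neutrally at every density in $D$. Its water envelopes at these densities are spheres inside $K$, centered at the origin, which is the centroid of $K$.*

*(ii) Its radial function satisfies $|R-1|\le\varepsilon$.*

*(iii) Its boundary is a topological sphere of finite area. It is of class $C^\infty$ except at two points and along finitely many $(d-2)$-dimensional spheres.*

*Proof of Theorem 1:* We may assume that $D$ is nonempty, and we may decrease $\varepsilon$. Let $\rho_1,\dots,\rho_m$ be the distinct numbers $\min(\rho,1-\rho)$, $\rho\in D$. Let $K=K(u)$, with $u$ from Lemma 7.

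By (2), each $F_i(\cdot,z)$ decreases strictly from 1 to 0 on $[a,b]$. Hence $K$ is star-shaped, and in the $i$-th strip its radial function is the unique solution $R\in[a,b]$ of
$$F_i(R,z)=(\psi-\gamma_i)/\theta_i .$$
This solution is continuous on the closed strip and smooth inside it. It equals $b$ on the even parallels, including the poles, and $a$ on the odd ones. So $R$ is continuous on $S^{d-1}$, the boundary is a topological sphere, and (ii) holds.

The boundary is the union of the $N$ walls, each of which is a smooth image of the compact cylinder $[a,b]\times S^{d-2}$. This gives (iii). Lemma 1 gives (i). Finally, $K$ is not a ball, since its centroid is the origin and $R$ is not constant. •

For $\rho=1/2$, Ryabogin (2022, Theorem 1) provides a convex body other than a ball which floats neutrally, in every dimension $d\ge3$. Combining the two results gives the following.

*Corollary 1: for every $d\ge3$ and every $\rho\in(0,1)$, there is a star body in $\mathbb R^d$, other than a ball, which floats neutrally at density $\rho$.*

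### 3.3. Necessity of the conditions on the densities

For spherical water envelopes, neither restriction on $D$ in Theorem 1 can be dropped.

*Proposition 1: let a star body $K$ float neutrally at every density in a set $D\subset(0,1/2]$. Suppose that there is $r_1<\min R$ such that, for each $\rho\in D$, the water planes are $x\cdot\xi=t_\rho$ with a constant $t_\rho\in[0,r_1]$. If $D$ is infinite or contains $1/2$, then $K$ is a ball.*

*Proof of Proposition 1:* Put $V(\xi,t)=\operatorname{vol}(K\cap\{x\cdot\xi\ge t\})$. We use two classical facts about continuous functions on the sphere (Groemer, 1996, Section 3.4). A function with equal integrals over all hemispheres is even. An even function with equal integrals over all great subspheres is constant.

Suppose that $1/2\in D$. Both planes $x\cdot\xi=\pm t_{1/2}$ halve the volume, so $t_{1/2}=0$. Then $R^d$ is even by the first fact. Thus $K$ is centrally symmetric, and it is a ball by the theorem of Schneider and Falconer quoted in the Introduction.

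Suppose that $D$ is infinite. Let $Z$ be a spherical harmonic of positive degree, and put $r_0=\min R$. By the Funk–Hecke formula,
$$\int V(\xi,t)Z(\xi)\,d\xi=\int_{K\cap\{r\ge r_0\}}Z(x/r)\,\Lambda(t/r)\,dx\qquad(|t|<r_0),$$
where $\Lambda$ is holomorphic in the unit disc. The left side is therefore analytic for $|t|<r_0$. It vanishes at infinitely many points of $[0,r_1]$, so it vanishes identically. Hence $V(\xi,0)$ and $\partial_tV(\xi,0)$ do not depend on $\xi$. The two facts show in turn that $R$ is even and that $R^{d-1}$ is constant. •

## 4. Discussion

Among star bodies in three or more dimensions, Ulam's question has a negative answer at every density. Even neutral floating at finitely many prescribed densities different from ½ does not force such a body to be a ball. The special densities in Wegner's expansion arise from linearizing at the smooth sphere. They play no role here, because the nearly radial walls allow corrugations that act on the equations, up to negligible errors, only through their moments.

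This freedom has a price. The fins end in cusps, so the radial function is continuous but not Lipschitz. The cusps are used in Lemma 4, where the waves are terminated in regions thinner than their wavelength. The objects are not convex. They are not simple either, since for large $N$ a water plane perpendicular to the axis cuts the fins in disjoint rings. We have not determined whether smooth star-shaped solutions exist at every density, nor which densities admit simple or convex solutions. The method also excludes the plane, where there is no variable $z$ in which to corrugate.

## A Appendix

### A.1 A right inverse of $T$

Put $\alpha=(d-2)/2$, and let $C_l^\alpha$ be the Gegenbauer polynomials. For a spherical harmonic $Z$ of degree $l$, the Funk–Hecke formula reads
$$\int k(r\omega\cdot\xi)Z(\omega)\,d\omega=\Lambda_l(r)Z(\xi),\qquad\Lambda_l(r)=\frac{|S^{d-2}|}{C_l^\alpha(1)}\int_{-1}^1k(rs)\,C_l^\alpha(s)(1-s^2)^{\alpha-1/2}\,ds .$$
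The vector $\Lambda_l(r)$ is real analytic for $r>t_m$. So the span $E_l\subset\mathbb R^{2m+2}$ of its values is the same on every subinterval.

Let $\mathcal X$ consist of the smooth vector functions $e$ such that $e_Z=\int eZ\,d\xi$ belongs to $E_l$ for all $l$ and all $Z$ of degree $l$. The identity $(Tg)_Z=\int g(x)\Lambda_l(r)Z(x/r)\,dx$ proves the first property stated in Section 2.4.

Choose a smooth $\chi(r)\ge0$, not identically zero, supported in $|r-1|<\varepsilon/2$. The matrix
$$\Gamma_l=\int\chi\,\Lambda_l\Lambda_l^{\mathsf T}\,r^{d-1}dr$$
is invertible on $E_l$. With $Z$ running through an orthonormal basis of spherical harmonics, define
$$\mathcal Se(r\omega)=\chi(r)\sum_l\sum_{\deg Z=l}\big(\Lambda_l(r)\cdot\Gamma_l^{-1}e_Z\big)Z(\omega).$$
Then $T\mathcal Se=e$, provided that the series converges.

Since $t_i/r$ stays in a compact subset of $(-1,1)$, Bernstein's inequality gives $|\partial_r^p\Lambda_l|\le C_p(1+l)^{p+c}$. The $C^p$ norm of a normalized harmonic of degree $l$ obeys the same kind of bound. Thus convergence and (8) follow once we show that $\|\Gamma_l^{-1}\|\le Cl^c$ for large $l$.

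For $l\ge2$, the components of $\Lambda_l$ belonging to the kernels $1$ and $s$ vanish. The others are computed by one or two applications of
$$\int_\tau^1C_l^\alpha(s)(1-s^2)^{\alpha-1/2}ds=\frac{2\alpha}{l(l+2\alpha)}(1-\tau^2)^{\alpha+1/2}\,C_{l-1}^{\alpha+1}(\tau).$$
We then use Darboux's formula (Szegő, 1975, Theorem 8.21.8). Uniformly on compact subsets of $0<\varphi<\pi$,
$$C_l^\alpha(\cos\varphi)=K_{l,\alpha}\Big[(\sin\varphi)^{-\alpha}\cos\big((l+\alpha)\varphi-\alpha\pi/2\big)+O(1/l)\Big],\qquad K_{l,\alpha}\asymp l^{\alpha-1}.$$
Put $\varphi_i=\arccos(t_i/r)$ and $\Omega_i=(l+\alpha)\varphi_i-(\alpha+1)\pi/2$. After division by positive numbers not smaller than $l^{-c}/C$, the components belonging to $H(s-t_i)$ and $(s-t_i)_+$ become, respectively,
$$\sin^\alpha\!\varphi_i\,\cos\Omega_i+O(1/l),\qquad r\sin^{\alpha+1}\!\varphi_i\,\sin\Omega_i+O(1/l).$$

The derivatives $\varphi_i'=t_i/\big(r\sqrt{r^2-t_i^2}\big)$ are positive and strictly increasing in $i$. Hence neither $\varphi_i+\varphi_j$ nor, for $i\ne j$, $\varphi_i-\varphi_j$ has a stationary point. Integration by parts shows that the Gram matrix of these $2m$ normalized functions tends to a positive diagonal matrix as $l\to\infty$. This proves the bound on $\Gamma_l^{-1}$.

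### A.2 Termination of a wave in a thin piece

Let $y$ satisfy (9), and let $g_0\in[A',\mu^3]$. For every integer $p\ge1$ we construct $\Xi\in[A',\mu^{4n}]$, supported in $\operatorname{supp}g_0$, such that
$$|g_0-Q\Xi|\le C_pA'\mu^{-np}.$$
In Lemma 4 this is applied with $g_0=g_+$ and $p$ large.

Because $x\cdot\nabla y=0$, the principal symbol of $Q$ at $(x,\nabla y)$ equals $q=\prod_it_i^4|\nabla y|^4$. Thus $1/q\in[1,\mu]$. Given $g_j\in[A'\mu^{3nj},\mu^3]$, put
$$\Xi_j=\frac{j!}{(j+n)!}\,\frac{y^{j+n}g_j}{q}.$$
Expand $Q\Xi_j$ by the product rule. The terms in which $n$ derivatives fall on $n$ distinct factors $y$ add up to $y^jg_j$. Every other term retains a factor $y^{j+1}$, and its derivatives cost at most $\mu^{3n}$. Hence
$$Q\Xi_j=y^jg_j-y^{j+1}g_{j+1},\qquad g_{j+1}\in[A'\mu^{3n(j+1)},\mu^3],$$
with $\operatorname{supp}g_{j+1}\subset\operatorname{supp}g_j$.

For $\Xi=\sum_{j<p}\Xi_j$ we obtain
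$$g_0-Q\Xi=y^pg_p=O\big(A'\mu^{-4np+3np}\big).$$
Finally, (9) gives $y\in[\mu^{-4n},\mu^{4n}]$ on the piece. Therefore each $\Xi_j$ belongs to $[A',\mu^{4n}]$.

### A.3 Prescribing the moments

For $\alpha=(\alpha_0,\dots,\alpha_{J-1})$, put $P_\alpha(s)=s+\sum_l\alpha_ls^l$. Given $z\in S^{d-2}$, $\eta\in\mathbb R$ and $y\in\mathbb R^J$, consider the equations
$$\Big\langle\big(P_\alpha(U(z,\vartheta))+\eta\,U(z,\vartheta')\big)^j\Big\rangle=\langle U^j\rangle-y_j,\qquad1\le j\le J .$$
They hold for $\alpha=0$, $\eta=0$, $y=0$. At this point, the derivative of the $j$-th left side with respect to $\alpha_l$ is $j\langle U^{j-1}U^l\rangle$.

The function $U(z,\cdot)$ is continuous and nonconstant on a torus, so its values fill an interval. Thus $1,U,\dots,U^{J-1}$ are linearly independent, and their Gram matrix is invertible. By the implicit function theorem and the compactness of $S^{d-2}$, there is a smooth solution $\alpha(z,\eta,y)$, with $|\alpha_l|\le1$, for all $z$ and all sufficiently small $\eta$ and $y$.

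Substituting $\eta=w'/w$ and $y_j=B_{ij}/w^j\in[1,\nu]$ gives (15), with coefficients in $[1,\nu]$.
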